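\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\II}{II}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A Short Proof of the Fundamental Gap Estimate on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seto, Wang and Wei proved that the fundamental gap of a strictly convex domain in $S^n$ of diameter $D\le\frac\pi2$ is at least that of a $1$-dimensional model, and hence at least $3\frac{\pi^2}{D^2}$ when $n\ge3$. We give a short self-contained proof, valid for all convex domains with $D<\pi$. The key point is that the logarithmic gradient of the first eigenfunction, viewed as a map into $\mathbb R^{n+1}$, satisfies a linear equation. Together with a reflection of the sphere, this replaces the Jacobi field computations and the parabolic or stochastic analysis of earlier proofs.
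\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in the unit sphere $S^n\subset\mathbb R^{n+1}$, and let
\[
0<\lambda_1<\lambda_2\le\lambda_3\le\cdots
\]
be the Dirichlet eigenvalues of its Laplacian. The difference $\Gamma(\Omega)=\lambda_2-\lambda_1$ is called the fundamental gap. For convex domains of diameter $D$ in $\mathbb R^n$, Singer, Wong, Yau and Yau \cite{SWYY} bounded the gap below by $\frac{\pi^2}{4D^2}$. The sharp bound $3\frac{\pi^2}{D^2}$ is due to Andrews and Clutterbuck \cite{AC}, and Ni \cite{Ni} later gave an elliptic proof. On the sphere, Lee and Wang \cite{LW} obtained $\frac{\pi^2}{D^2}$. Seto, Wang and Wei \cite{SWW} compared the gap with that of a $1$-dimensional model when $D\le\frac\pi2$, and He, Wei and Zhang \cite{HWZ} reached $D<\pi$ by studying a nonlinear parabolic equation. Cho, Wei and Yang \cite{CWY} replaced the parabolic analysis by a coupling of diffusions, while keeping the geodesic variations of \cite{SWW}. For the bound $3\frac{\pi^2}{D^2}$ on $S^2$, which uses a different model, see \cite{DSW}.

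This paper gives an elementary proof of \cite[Theorem 1.1]{SWW}, in the full range of diameters of \cite{HWZ}.

\begin{theorem}\label{main}
Let $\Omega\subset S^n$ be a convex domain of diameter $D<\pi$. Then
\begin{equation}\label{gap}
\lambda_2-\lambda_1\ge\bar\lambda_2(n,D)-\bar\lambda_1(n,D),
\end{equation}
where $\bar\lambda_i(n,D)$ are the Dirichlet eigenvalues of $\frac{d^2}{ds^2}-(n-1)\tan s\,\frac{d}{ds}$ on $[-\frac D2,\frac D2]$. Moreover,
\begin{equation}\label{modelgap}
\bar\lambda_2(n,D)-\bar\lambda_1(n,D)\ge3\frac{\pi^2}{D^2}\qquad\text{if } n\ge3 .
\end{equation}
\end{theorem}

\begin{remark}
Convex means that $\Omega$ contains the minimizing geodesic between any two of its points. Neither smoothness nor strict convexity is assumed. For $n=1$ the domain is the model itself, so we take $n\ge2$ throughout.
\end{remark}

\begin{corollary}
For $n\ge 3$, a convex domain in $S^n$ of diameter $D<\pi$ has $\Gamma(\Omega)\ge3\frac{\pi^2}{D^2}$.
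\end{corollary}

As in \cite{AC,SWW}, the main step is a log-concavity estimate. Call a convex domain \emph{uniformly convex} if its boundary is smooth with positive definite second fundamental form $\II$.

\begin{theorem}\label{logcon}
Let $\Omega\subset S^n$ be uniformly convex with diameter less than $D$, where $D<\pi$. Let $\phi_1$ and $\bar\phi_1$ be positive first eigenfunctions of $\Omega$ and of the model on $[-\frac D2,\frac D2]$. Then every unit speed geodesic $\gamma:[-s,s]\to\Omega$, with endpoints $x=\gamma(-s)$ and $y=\gamma(s)$, satisfies
\begin{equation}\label{modulus}
\langle\nabla\log\phi_1(y),\gamma'(s)\rangle-\langle\nabla\log\phi_1(x),\gamma'(-s)\rangle\le2(\log\bar\phi_1)'(s).
\end{equation}
\end{theorem}

The plan of applying a two-point maximum principle twice is that of \cite{AC,Ni,SWW}. Three changes make it short.
\begin{enumerate}
\item We treat $X=\nabla\log\phi_1$ as a map into $\mathbb R^{n+1}$. Its components satisfy the linear equation $(\Delta+2X\cdot\nabla)X=(n-2)X+2\lambda_1z$, where $z$ is the position vector.
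\item We pair $X(y)-X(x)$ with the direction of the \emph{chord} from $x$ to $y$. This direction stays constant when $x$ and $y$ move as mirror images in a fixed hyperplane, so no second variation is needed. The resulting differential inequality has a zeroth order term of the right sign for every $D<\pi$. In \cite[Theorem 3.8]{SWW} the corresponding sign is a hypothesis, and it is the source of the restriction $D\le\frac\pi2$.
\item In the gap comparison we divide by a power $\theta<1$ of the model function. The maximum then cannot lie on the diagonal, which removes the longer of the two cases in the elliptic proof of \cite[Theorem 4.1]{SWW}.
\end{enumerate}
These devices have precedents. Our two-point operator is the generator of Kendall's reflection coupling \cite{Ke}, which was applied to the gap in \cite{GLL,CWY}. Two-point functions on the sphere are written in ambient coordinates in \cite{Br}, and H\"older barriers for two-point functions are familiar from \cite{IL}. We use no result of the papers cited above, only textbook facts such as Sturm's oscillation theorem, Bochner's formula, boundary regularity, Hopf's lemma and the min-max principle.

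In \S2 we collect the properties of the model and prove \eqref{modelgap}. In \S3 we prove Theorem~\ref{logcon}, and in \S4 we deduce \eqref{gap}.

\section{The 1-dimensional model and its gap}

Fix $D\in(0,\pi)$ and write
\[
A=\frac{d^2}{ds^2}-(n-1)\tan s\,\frac d{ds}=\frac1\rho\frac{d}{ds}\,\rho\,\frac d{ds},\qquad \rho=\cos^{n-1}s .
\]
For a unit vector $e\in\mathbb R^{n+1}$, let $\sigma_e(z)=\arcsin(e\cdot z)$ be the signed distance to the equator $S^n\cap e^\perp$. The metric of $S^n$ is $d\sigma_e^2+\cos^2\sigma_e\,g_{S^{n-1}}$, so
\begin{equation}\label{radial}
\Delta\big(\psi(\sigma_e)\big)=(A\psi)(\sigma_e).
\end{equation}

Let $A\bar\phi_i=-\bar\lambda_i\bar\phi_i$ with $\bar\phi_i(\pm\frac D2)=0$. By symmetry and Sturm's theorem, we may take $\bar\phi_1$ even, $\bar\phi_2$ odd, and both positive on $(0,\frac D2)$. Put
\[
\bar\Gamma=\bar\lambda_2-\bar\lambda_1,\qquad f=(\log\bar\phi_1)',\qquad \bar F=f\cos s,\qquad \bar w=\frac{\bar\phi_2}{\bar\phi_1},\qquad \bar L=A+2f\frac d{ds}.
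\]
Then $\bar F(0)=\bar w(0)=0$ and $\bar L\bar w=-\bar\Gamma\bar w$. The next two lemmas are essentially in \cite{SWW}; we include their proofs.

\begin{lemma}\label{mono}
On $[0,\frac D2)$ we have $\bar F'<0$ and $\bar w'>0$.
\end{lemma}

\begin{proof}
Since $\bar\phi_1'(0)=0$ and $(\rho\bar\phi_1')'=-\bar\lambda_1\rho\bar\phi_1<0$, we have $f\le0$. The equation for $\bar\phi_1$ then gives
\[
\bar F'/\cos s=f'-f\tan s=-\bar\lambda_1-f^2+(n-2)f\tan s<0 .
\]
The function $\rho\bar\phi_1^2\bar w'=\rho(\bar\phi_1\bar\phi_2'-\bar\phi_2\bar\phi_1')$ vanishes at $\frac D2$ and has derivative $-\bar\Gamma\rho\bar\phi_1\bar\phi_2<0$ on $(0,\frac D2)$. Hence it is positive on $[0,\frac D2)$.
\end{proof}

\begin{lemma}\label{band}
If $\Omega\subset S^n$ has diameter $\delta<D$, then $\lambda_1\ge\bar\lambda_1$.
\end{lemma}

\begin{proof}
Take $x,y\in\overline\Omega$ at distance $\delta$ and let $e=\frac{y-x}{|y-x|}$, so that $\sigma_e(y)=-\sigma_e(x)=\frac\delta2$. Every point of $\Omega$ is within distance $\delta$ of both $x$ and $y$, and $\sigma_e$ is $1$-Lipschitz. Hence $\Omega$ lies in the band $\{|\sigma_e|<\frac D2\}$. By \eqref{radial}, $\bar\phi_1(\sigma_e)$ is a positive Dirichlet eigenfunction of this band, whose first eigenvalue is therefore $\bar\lambda_1$. Domain monotonicity gives the result.
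\end{proof}

Estimate \eqref{modelgap} is a case of the theorem of Ashbaugh and Benguria on symmetric single-well potentials \cite{AB}. Here is a direct argument.

\begin{proof}[Proof of \eqref{modelgap}]
Let $k=\frac\pi D$ and $u_i=\sqrt\rho\,\bar\phi_i$. Then
\[
u_i''=(V-\bar\lambda_i)u_i,\qquad V=\frac{(n-1)(n-3)}{4\cos^2s}-\frac{(n-1)^2}4,
\]
and $V$ is nondecreasing on $[0,\frac D2]$ because $n\ge3$. The function $W=u_1'\cos ks+ku_1\sin ks$ vanishes at $0$ and $\frac D2$. Its derivative $(V-\bar\lambda_1+k^2)u_1\cos ks$ can change sign on this interval only from negative to positive, so $W\le0$ there. Now use $(u_1u_2'-u_2u_1')'=-\bar\Gamma u_1u_2$ and integrate by parts twice. The boundary terms vanish, and
\begin{align*}
\bar\Gamma\int_0^{D/2}u_1u_2\sin ks&=k\int_0^{D/2}(u_1u_2'-u_2u_1')\cos ks\\
&=k\int_0^{D/2}u_2\,(3ku_1\sin ks-2W)\ \ge\ 3k^2\int_0^{D/2}u_1u_2\sin ks .\qedhere
\end{align*}
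\end{proof}

\section{The log-concavity estimate}

In this section $\Omega$ is as in Theorem~\ref{logcon}. Tangent vectors are regarded as vectors in $\mathbb R^{n+1}$. We set
\[
X=\nabla\log\phi_1,\qquad L=\Delta+2X\cdot\nabla,
\]
so that $L(u/\phi_1)=(\Delta u+\lambda_1u)/\phi_1$ for every smooth function $u$.

\subsection{A linear equation for the gradient}

\begin{lemma}\label{linear}
For every fixed unit vector $e\in\mathbb R^{n+1}$ we have
\begin{equation}\label{LX}
L(e\cdot X)=(n-2)\,e\cdot X+2\lambda_1\,e\cdot z\qquad\text{at } z\in\Omega .
\end{equation}
Likewise,
\begin{equation}\label{LFbar}
\bar L\bar F=(n-2)\bar F+2\bar\lambda_1\sin s .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(z)=e\cdot z$ and $u=e\cdot\nabla\phi_1=\langle\nabla h,\nabla\phi_1\rangle$. Since $\nabla^2h=-hg$, Bochner's formula gives
\begin{align*}
\Delta u&=\langle\nabla\Delta h,\nabla\phi_1\rangle+\langle\nabla h,\nabla\Delta\phi_1\rangle+2\langle\nabla^2h,\nabla^2\phi_1\rangle+2(n-1)u\\
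&=(n-2-\lambda_1)u+2\lambda_1h\phi_1 .
\end{align*}
As $e\cdot X=u/\phi_1$, this is \eqref{LX}. The computation is local, so it also applies to the eigenfunction $\bar\phi_1(\sigma_e)$ of the band. There $e\cdot X=\bar F(\sigma_e)$ and $e\cdot z=\sin\sigma_e$, and we obtain \eqref{LFbar}.
\end{proof}

\subsection{Reflection}

On $\hat\Omega=\{(x,y)\in\Omega\times\Omega:x\ne y\}$ consider the functions
\[
s=\tfrac12\dist(x,y),\qquad e=\frac{y-x}{|y-x|},\qquad F=\tfrac12\,e\cdot\big(X(y)-X(x)\big),\qquad Z=F-\bar F(s).
\]
Note that $|y-x|=2\sin s$. The geodesic from $x$ to $y$ is $\gamma(t)=\cos t\,\frac{x+y}{|x+y|}+\sin t\;e$ for $|t|\le s$, and $e=\sin t\,\gamma(t)+\cos t\,\gamma'(t)$. Therefore
\begin{equation}\label{chord}
F=\frac{\cos s}2\Big(\langle X(y),\gamma'(s)\rangle-\langle X(x),\gamma'(-s)\rangle\Big)=\frac{\cos s}2\int_{-s}^s\nabla^2\log\phi_1(\gamma',\gamma')\,dt .
\end{equation}
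In particular, \eqref{modulus} is the statement $Z\le0$. For $\xi\in T_xS^n$ and $\eta\in T_yS^n$, differentiating $|y-x|$ and $e$ gives
\begin{equation}\label{first}
ds(\xi,\eta)=\frac{e\cdot(\eta-\xi)}{2\cos s},\qquad de(\xi,\eta)=\frac{(\eta-\xi)^\perp}{|y-x|},
\end{equation}
where $\perp$ denotes the component orthogonal to $e$.

Given $(x,y)\in\hat\Omega$, let $R$ be the reflection of $\mathbb R^{n+1}$ in the hyperplane $e(x,y)^\perp$. It is an isometry of $S^n$ with $Ry=x$. Keeping $R$ fixed, define for smooth functions $U$ on $\hat\Omega$
\[
\cL U(x,y)=\Delta_z\big[U(Rz,z)\big]\Big|_{z=y}+2\,dU\big(X(x),X(y)\big).
\]
The operator $\cL$ is linear, and $\cL U\le0$ at any local maximum of $U$.

\begin{lemma}\label{twopoint}
For smooth functions $u$ on $\Omega$ and $\psi$ on $(0,\frac D2)$,
\begin{align}
\cL\big(u(y)-u(x)\big)&=Lu(y)-Lu(x),\label{a}\\
\cL\big(\psi(s)\big)&=\bar L\psi(s)+\frac{2\psi'(s)}{\cos s}\,Z,\label{b}\\
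\cL F&\ge(n-2)F+2\lambda_1\sin s.\label{c}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{a} holds because $R$ is an isometry. Fix $(x,y)$ and write $e_0=e(x,y)$. Since $z-Rz=2(e_0\cdot z)e_0$, for $z$ near $y$ we have
\[
e(Rz,z)=e_0,\qquad s(Rz,z)=\sigma_{e_0}(z).
\]
By \eqref{radial} and \eqref{first}, it follows that $\cL(\psi(s))=A\psi+2F\psi'/\cos s$, which is \eqref{b}.

For \eqref{c}, let $F_0$ be defined like $F$ with $e$ replaced by the constant $e_0$. Then $F(Rz,z)=F_0(Rz,z)$, so $\cL F$ and $\cL F_0$ differ at $(x,y)$ only by the first order term in which $e$ is differentiated. By \eqref{first},
\[
\cL F=\cL F_0+\frac{|(X(y)-X(x))^\perp|^2}{|y-x|}\ge\cL F_0 .
\]
Finally, \eqref{a} and \eqref{LX} give $\cL F_0=(n-2)F+\lambda_1|y-x|$ at $(x,y)$.
\end{proof}

\subsection{The maximum principle}

Let $\nu$ be the outward unit normal of $\partial\Omega$. The eigenfunctions are smooth on $\overline\Omega$, and Hopf's lemma gives $\nabla\phi_1=-|\nabla\phi_1|\nu\ne0$ on $\partial\Omega$. Since $\II>0$, a geodesic segment in $\overline\Omega$ cannot be tangent to $\partial\Omega$. Hence
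\begin{equation}\label{transversal}
e(x,y)\cdot\nu(y)=\cos s\,\langle\gamma'(s),\nu(y)\rangle>0\qquad\text{for } y\in\partial\Omega,\ x\in\overline\Omega\setminus\{y\}.
\end{equation}
The following is a compactness version of \cite[Lemmas 4.2 and 4.3]{AC}.

\begin{lemma}\label{boundary}
If $(x_j,y_j)\in\hat\Omega$ converges to $(x,y)\notin\hat\Omega$, then $\limsup Z(x_j,y_j)\le0$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $x\ne y$. Write
\[
2F(x_j,y_j)=e(x_j,y_j)\cdot\frac{\nabla\phi_1(y_j)}{\phi_1(y_j)}+e(y_j,x_j)\cdot\frac{\nabla\phi_1(x_j)}{\phi_1(x_j)} .
\]
The first term converges if $y\in\Omega$, and tends to $-\infty$ by \eqref{transversal} if $y\in\partial\Omega$. The same holds for the second term with $x$ in place of $y$. At least one of $x,y$ is on $\partial\Omega$, and $\bar F(s)$ is bounded because the diameter is less than $D$. So $Z(x_j,y_j)\to-\infty$.

\textbf{Case 2:} $x=y$. By \eqref{chord} and $\bar F(0)=0$, it suffices to show that $\nabla^2\log\phi_1$ is bounded above on $\Omega$. If it is not, there are unit tangent vectors $\xi_j$, converging to a unit vector $\xi$ at a boundary point, with $\nabla^2\log\phi_1(\xi_j,\xi_j)>0$. This means
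\[
\phi_1\nabla^2\phi_1(\xi_j,\xi_j)>(\xi_j\cdot\nabla\phi_1)^2 .
\]
In the limit, $\xi\cdot\nabla\phi_1=0$ and $\nabla^2\phi_1(\xi,\xi)\ge0$. But then $\xi$ is tangent to $\partial\Omega$, so $\nabla^2\phi_1(\xi,\xi)=-|\nabla\phi_1|\II(\xi,\xi)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logcon}]
Suppose that $Z$ is positive somewhere. By Lemma~\ref{boundary}, it attains a positive maximum in $\hat\Omega$. Subtract \eqref{b} with $\psi=\bar F$ from \eqref{c}, and use \eqref{LFbar}. At the maximum this gives
\[
0\ge\cL Z\ge\Big(n-2-\frac{2\bar F'(s)}{\cos s}\Big)Z+2(\lambda_1-\bar\lambda_1)\sin s .
\]
The right side is positive by Lemmas~\ref{mono} and~\ref{band}, a contradiction.
\end{proof}

\section{Comparison of the gaps}

We first treat the domains of Theorem~\ref{logcon} and then pass to a limit.

\begin{theorem}\label{comparison}
Let $\Omega\subset S^n$ be uniformly convex with diameter less than $D$, where $D<\pi$. Then $\Gamma(\Omega)\ge\bar\lambda_2(n,D)-\bar\lambda_1(n,D)$.
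\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma(\Omega)$ and let $\phi_2$ be a second eigenfunction. As in \cite{SWYY}, consider the nonconstant function $w=\phi_2/\phi_1$, which satisfies $Lw=-\Gamma w$. It is smooth on $\overline\Omega$, because both eigenfunctions vanish on $\partial\Omega$ and $\nabla\phi_1\neq0$ there. Evaluating $\phi_1\Delta w+2\nabla\phi_1\cdot\nabla w=-\Gamma\phi_2$ on $\partial\Omega$ gives $\nabla_\nu w=0$.

Fix $\theta\in(0,1)$ and let $\psi=\bar w^{\theta}$. On $(0,\frac D2)$, Lemma~\ref{mono} gives $\psi>0$ and $\psi'>0$. By \eqref{b} and $Z\le0$,
\begin{equation}\label{barrier}
\cL\big(\psi(s)\big)\le\bar L\psi=-\theta\bar\Gamma\psi-\theta(1-\theta)\bar w^{\theta-2}(\bar w')^2\le-\theta\bar\Gamma\psi .
\end{equation}
Since $w$ is Lipschitz and $\bar w'(0)>0$, the quotient $(w(y)-w(x))/\psi(s)$ is $O(s^{1-\theta})$ as $s\to0$. It therefore attains a maximum $M>0$ at a pair $(x_0,y_0)$ of distinct points of $\overline\Omega$. The function
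\[
U(x,y)=w(y)-w(x)-M\psi(s)
\]
is nonpositive and vanishes at $(x_0,y_0)$.

If $y_0\in\partial\Omega$, then $\nabla_\nu w=0$, \eqref{first} and \eqref{transversal} give $dU(0,\nu)=-M\psi'\,ds(0,\nu)<0$. Moving $y_0$ inward would make $U$ positive, which is impossible. The same argument applies to $x_0$. Hence $(x_0,y_0)\in\hat\Omega$, and at this point \eqref{a} and \eqref{barrier} yield
\[
0\ge\cL U\ge-\Gamma\big(w(y_0)-w(x_0)\big)+\theta\bar\Gamma M\psi=(\theta\bar\Gamma-\Gamma)M\psi .
\]
Thus $\Gamma\ge\theta\bar\Gamma$. Now let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only \eqref{gap} remains. Since $D<\pi$, the closed convex cone over $\overline\Omega$ contains no line, so $\overline\Omega$ lies in an open hemisphere. Central projection of this hemisphere onto $\mathbb R^n$ is a diffeomorphism taking geodesics to lines, so it preserves convexity and uniform convexity. A bounded convex domain in $\mathbb R^n$ is an increasing union of relatively compact uniformly convex subdomains. Hence $\Omega$ is an increasing union of uniformly convex domains $\Omega_j$ with $\overline{\Omega_j}\subset\Omega$.

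Each $\Omega_j$ has diameter less than $D$, so $\Gamma(\Omega_j)\ge\bar\lambda_2(n,D)-\bar\lambda_1(n,D)$ by Theorem~\ref{comparison}. Every function in $C_c^\infty(\Omega)$ is supported in some $\Omega_j$, so the min-max principle gives $\lambda_i(\Omega_j)\to\lambda_i(\Omega)$. This proves \eqref{gap}.
\end{proof}

\end{document}
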